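\documentclass[pre,onecolumn,floatfix]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ket}[1]{\vert#1\rangle}
\newcommand{\bra}[1]{\langle#1\vert}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent\emph{#1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{The kicked rotator as an optimal finite model of a memoryless quantum environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long the $N$-level quantum kicked rotator can replace an infinite memoryless bath. For most kick strengths in any sufficiently long interval, we prove that no experiment on a system coupled to the rotator can tell it from independent random kicks until the time $t_*=\ln N/h$, where $h$ is the maximal entropy exchange of one kick. The experiment may use ancillas and feedback. The time $t_*$ doubles if the rotator starts maximally mixed. The equivalence breaks down within $O(\sqrt{\ln N})$ kicks of $t_*$, and no environment with $N$ levels lasts longer. Experiments that are not tailored to the kick strength follow the random-kick model for a time growing as a power of $N$. The results hold at any coupling strength and for noncommuting couplings.
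\end{abstract}

\maketitle

\section{Introduction}

Memoryless noise is usually attributed to an environment with infinitely many degrees of freedom, which can absorb information for ever and never return it. Rossini, Benenti and Casati \cite{rbc} proposed that one chaotic degree of freedom can play the same role. They coupled two qubits to a quantum kicked rotator with $N$ levels and found numerically that entropy and entanglement follow a model of independent random phase kicks. The agreement lasted longer for larger $N$. No error bound or law for its duration was given.

Later studies of few-body chaotic environments used perturbation theory with assumed correlation functions, or related decoherence to echo dynamics \cite{bandyo,toscano}. Simulations also showed that the entropy exchange of a chaotic dephasing channel grows linearly until the finite dimension saturates it \cite{lemos}. Exact results are known for other environments. Certain kicked spin chains are perfect dephasers \cite{lerose}. A Haar-random joint evolution of a $d$-level system and its environment gives an almost Markovian $t$-step process when $N\gg d^{2t+1}$, the limit being the completely noisy process \cite{fmp}. The closest result is due to Douglas \cite{douglas}, who found the asymptotic size of the smallest closed bath that supplies $t$ uses of any given channel to an adaptive user. For random-unitary channels with maximal entropy exchange $h$, his rates amount to $\ln N=ht+o(t)$ for a pure bath and $\ln N=ht/2+o(t)$ for a mixed one. (A factor two of this kind appeared earlier in Ref.~\cite{boes}.) His baths are engineered devices, with clocks and encoders designed for the channel and for $t$.

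This leaves open whether an ordinary chaotic map is as good a bath as the best engineered one. We prove that the kicked rotator of Ref.~\cite{rbc} is. For most kick strengths it reproduces the random-kick model in \emph{every} experiment, at the optimal rate, both from a pure state and from the maximally mixed state. For the channels considered here this also improves the remainder $o(t)$ to $O(\sqrt t)$, which is in general the true order. We further show that any prescribed experiment, such as that of Ref.~\cite{rbc}, obeys the random-kick model for an exponentially longer time.

Our theorems are asymptotic in $N$ and concern very strong kicks. ``Most'' refers to an interval of kick strengths of length at least $N^N$. For the optimality theorem, an arbitrarily small analytic deformation of the cosine potential reduces this length to $\exp[(\ln N)^6]$. We make no claim about the limit $N\to\infty$ at fixed classical chaos parameter.

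Sec.~\ref{sec:model} defines the model. Sec.~\ref{sec:deco} treats prescribed experiments, and Sec.~\ref{sec:memory} contains the main result, on the time at which memory appears. Sec.~\ref{sec:concl} concludes. Appendices \ref{app:paths} and \ref{app:average} reduce the problem to averages of path sums, which are estimated in Appendices \ref{app:diagrams} and \ref{app:gram}.

\section{The model}\label{sec:model}

The rotator has $N$ levels, with $N$ a power of two as in Ref.~\cite{rbc}. Its angle eigenstates $\ket{x}$, $x\in\mathbb Z_N$, have eigenvalues $\theta_x=2\pi x/N$. It is coupled to a $d$-level system, and one period of the joint evolution is
\beq
U=R(\hat\theta)\,D\,F,\qquad D=e^{-ik\,v(\hat\theta)},\qquad F=e^{-iT\hat n^2/2},\qquad T=\frac{2\pi}{N}.
\eeq
Here $v(\theta)=\cos\theta$, except in Theorem~\ref{th:deformed}, and the classical chaos parameter is $K=kT$. The coupling $R(\theta)$ is any smooth, even, $2\pi$-periodic function with values in the $d\times d$ unitary matrices. Its values at different angles need not commute.

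An \emph{experiment} with $t$ kicks prepares the system and an ancilla of any finite size in a state $\ket{s}$, and applies a unitary $O_j$ to them before the $j$-th kick. Measurements and feedback are included, since they can be performed coherently. Let $\rho_t$ be the final state of system and ancilla. The setting of Ref.~\cite{rbc} is
\beq\label{eq:rbc}
R(\theta)=e^{-i\epsilon(\sigma_z^{(1)}+\sigma_z^{(2)})\cos\theta},\qquad
O_j=e^{-i\delta_1\sigma_x^{(1)}-i\delta_2\sigma_x^{(2)}}.
\eeq
In the \emph{random-kick model} each kick is replaced by the channel
\beq\label{eq:Phi}
\Phi(\rho)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,R(\theta)\rho R(\theta)^\dagger ,
\eeq
and the final state is called $\rho_t^\Phi$.

The rotator is initially uncorrelated with the system. We call a pure state $\ket{\psi_0}$ \emph{flat} if $\ket{\chi}=F\ket{\psi_0}$ satisfies
\beq\label{eq:flat}
|\langle x|\chi\rangle|\le\frac{\ln N}{\sqrt N}\quad\text{for all }x,\qquad
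|\bra{\chi}e^{im\hat\theta}\ket{\chi}|\le\frac{\ln N}{\sqrt N}\quad\text{for all }m\not\equiv0 \pmod N .
\eeq
All angle and momentum eigenstates are flat. By L\'evy's lemma a Haar-random state is flat with probability tending to one, which covers generic initial states of the kind used in Ref.~\cite{rbc}. We set $\nu=1$ if the initial state is flat and $\nu=2$ if it is maximally mixed. In the second case $\ket{\psi_0}$ denotes a purification.

The kick strength $k$ ranges over an arbitrary interval $I$ of length $|I|\ge N^N$, and fractions of $I$ refer to Lebesgue measure. The coupling $R$ is fixed as $N\to\infty$, and all constants may depend on it.

Let $\varphi_1,\dots,\varphi_\kappa$ be an orthonormal basis, in $L^2(d\theta/2\pi)$, of the span of the matrix elements of $R$. Then $R=\sum_aE_a\varphi_a$, where the $E_a$ are linearly independent Kraus operators of $\Phi$. We assume $\kappa\ge2$, that is, $\Phi$ is not unitary. For the grid average $N^{-1}\sum_x$, the Gram matrix of the $\varphi_a$ is $1+O(1/N)$. Applying its inverse square root gives even functions $\tilde\varphi_a$ that are exactly orthonormal on the grid, and $R=\sum_a\tilde E_a\tilde\varphi_a$ with $\tilde E_a=E_a+O(1/N)$. The joint state after $t$ kicks is a sum over \emph{words} $a=(a_1,\dots,a_t)$:
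\beq\label{eq:words}
\ket{\Psi(t)}=\sum_a\ket{s_a}\ket{e_a},\qquad
\ket{s_a}=\tilde E_{a_t}O_t\cdots\tilde E_{a_1}O_1\ket{s},\qquad
\ket{e_a}=\tilde\varphi_{a_t}(\hat\theta)DF\cdots\tilde\varphi_{a_1}(\hat\theta)DF\ket{\psi_0}.
\eeq
Replacing the $\ket{e_a}$ by orthonormal vectors $\ket{a}$ gives the \emph{ideal state}. The isometries $\sum_a\tilde E_a\otimes\ket a$ and $\sum_aE_a\otimes\ket a$ differ by $O(1/N)$, so the ideal state is within $O(t/N)$ of a purification of $\rho_t^\Phi$. The problem is therefore to control the overlaps of the $\ket{e_a}$.

\section{Loss of coherence in a prescribed experiment}\label{sec:deco}

We begin with experiments that are chosen independently of the precise value of $k$.

\begin{theorem}\label{th:fixed}
Let $N$ be large enough, depending only on $R$, and let the initial state of the rotator be flat or maximally mixed. Fix an experiment with $t\le N^{1/100}$ kicks and an operator $0\le\Pi\le1$ on system and ancilla. Then
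\beq
\big|\Tr\Pi(\rho_t-\rho_t^\Phi)\big|\le N^{-1/5}
\eeq
for all $k\in I$ outside a fraction $\exp(-N^{1/100})$.
\end{theorem}

The proof is in Appendix~\ref{app:diagrams}; the exponents are not optimized. For model (\ref{eq:rbc}), the theorem establishes the phase-kick map of Ref.~\cite{rbc} with no smallness condition on $\epsilon$, $\delta_1$ or $\delta_2$. For example, when $\delta_1=\delta_2=0$ the coherence between $\ket{00}$ and $\ket{11}$ is multiplied by $J_0(4\epsilon)^t+O(N^{-1/5})$, where $J_0$ is the Bessel function.

A finite system has recurrences, so the agreement cannot hold at every later time. It does hold at almost all of them.

\begin{corollary}\label{cor:late}
Let all $O_j$ equal a fixed unitary $O$ on the system, with no ancilla, and let the rotator be maximally mixed. Put $\tau=\lfloor N^{1/100}\rfloor$. There is a constant $C=C(R,O)$ such that, for large $N$ and all $k\in I$ outside a fraction $1/N$,
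\beq\label{eq:late}
\sum_{t=t_0}^{t_0+\tau-1}\|\rho_t-\rho_t^\Phi\|_2^2\le C
\eeq
for every $t_0\ge0$ and every initial state of the system. Here $\|\cdot\|_2$ is the Hilbert--Schmidt norm.
\end{corollary}

\begin{pf}
Write $\rho_t=\Lambda_t(\rho_0)$ and $\mathcal M(\rho)=\Phi(O\rho O^\dagger)$. Apply Theorem~\ref{th:fixed} to finite spanning sets of initial states and of operators $\Pi$. Outside the stated fraction, this gives $\|\Lambda_t-\mathcal M^t\|=O(N^{-1/5})$ for all $t\le\tau$.

The map $\mathcal M$ is an average of Hilbert--Schmidt isometries. If $\mathcal M(X)=\mu X$ with $|\mu|=1$, strict convexity forces $R(\theta)OXO^\dagger R(\theta)^\dagger=\mu X$ for every $\theta$. Hence $\Lambda_t(X)=\mathcal M^t(X)$ for all $t$. Since $\mathcal M$ is a contraction, the orthogonal complement of these eigenvectors is invariant, and $\mathcal M^t$ decays exponentially on it.

For a normalized $X$ in this complement, put $X_t=N^{-1/2}(UO)^t(X\otimes1)(UO)^{-t}$. Then $\langle X_t,X_{t+j}\rangle=\Tr X^\dagger\Lambda_j(X)$, and the sum of the moduli over $0\le j\le\tau$ is $O(1+\tau N^{-1/5})=O(1)$. The Gram matrix of any $\tau$ consecutive $X_t$ therefore has bounded norm. Since $\Tr Y^\dagger\Lambda_t(X)=\langle N^{-1/2}Y\otimes1,X_t\rangle$, the sum of $|\Tr Y^\dagger\Lambda_t(X)|^2$ over these times is $O(\|Y\|_2^2)$. Summing over orthonormal bases of $X$ and $Y$ gives (\ref{eq:late}).
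\end{pf}

Thus in any window of $\tau$ kicks, however late, the error exceeds $\alpha$ at no more than $C/\alpha^2$ kicks. For a Haar-random pure state of the rotator, each matrix element of $\rho_t$ has the maximally mixed value as its mean and variance $O(1/N)$. So (\ref{eq:late}) also holds on average over such states.

\section{Onset of non-Markovian effects}\label{sec:memory}

Two environments are fully equivalent only if no experiment separates them, including one designed with knowledge of $k$. The appropriate measure is the operational distance between quantum processes \cite{cdp},
\beq
\Delta(t)=\sup_{\text{experiments}}\tfrac12\|\rho_t-\rho_t^\Phi\|_1 .
\eeq
It does not decrease with $t$, because the system can be swapped into the ancilla before the last kick. Its behavior is governed by the maximal entropy exchange \cite{schumacher96}
\beq\label{eq:h}
h=\max_\rho\big[-\Tr\Phi^c(\rho)\ln\Phi^c(\rho)\big],\qquad \Phi^c(\rho)_{ab}=\Tr E_a\rho E_b^\dagger .
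\eeq

\begin{theorem}\label{th:cutoff}
Let $t_*=\nu\ln N/h$. For every $\alpha>0$ there is a constant $c$ such that the following hold for large $N$.

(i) For the kicked rotator, and all $k\in I$ outside a fraction $1/N$,
\beq
\Delta(t)\le\alpha\qquad\text{for }t\le t_*-c\sqrt{\ln N}.
\eeq

(ii) Take any environment with $N$ levels, with an arbitrary joint unitary at each step, and an uncorrelated initial state that is pure ($\nu=1$) or arbitrary ($\nu=2$). Then
\beq
\Delta(t)\ge1-\alpha\qquad\text{for }t\ge t_*+c\sqrt{\ln N}.
\eeq
\end{theorem}

\begin{theorem}\label{th:deformed}
Let $v(\theta)=\cos\theta/(1-b\cos^2\theta)$. For almost every $b\in(0,1/2)$, Theorem~\ref{th:cutoff} holds for all intervals of length $|I|\ge\exp[(\ln N)^6]$. How large $N$ must be then also depends on $b$.
\end{theorem}

The new content of Theorem~\ref{th:cutoff} is part (i). The rate in part (ii) is that of Ref.~\cite{douglas}, and our proof of it is the standard rank argument of quantum data compression \cite{schumacher95}.

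Part (i) rests on the following estimate, proved in Appendix~\ref{app:gram}. The vectors $\ket{e_a}$ lie in a space of dimension $N^\nu$, and any prescribed family of them is nearly orthonormal until it almost fills that space.

\begin{proposition}\label{prop:gram}
There is a constant $C$ such that the following holds for large $N$. Let $t\le2\ln N/h$, and let $\mathcal A$ be a set of at most $M$ words of length $t$, where $1\le M\le N^\nu$. For all $k\in I$ outside a fraction $N^{-2}$, the Gram matrix $G$ of $\{\ket{e_a}\}_{a\in\mathcal A}$ satisfies, in operator norm,
\beq
\|G-1\|\le(\ln N)^C\Big(\sqrt{M/N^\nu}+N^{-1/2}\Big).
\eeq
\end{proposition}

\begin{pf}[Proof of Theorem~\ref{th:cutoff}]
Let $\rho_*$ attain the maximum in (\ref{eq:h}), and put $\omega=\Phi^c(\rho_*)$. The matrix $\Phi^c(1/d)$ has full rank because the $E_a$ are independent. Hence $h>0$. Moreover $\omega$ has full rank, since otherwise a small admixture of $1/d$ to $\rho_*$ would raise the entropy. Differentiating along the segment from $\rho_*$ to any state $\rho$ gives
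\beq\label{eq:kkt}
-\Tr\Phi^c(\rho)\ln\omega\le h .
\eeq
Choose the basis $\varphi_a$ so that $\omega$ is diagonal, with entries $\omega_a$. Set $L=\max_a(-\ln\omega_a)$ and $Y_j(a)=-\sum_{i\le j}\ln\omega_{a_i}$. Since $\sum_ae^{-Y_j(a)}=1$, at most $e^y$ words of length $j$ have $Y_j\le y$.

Given an experiment, assign to each word the probability $\|E_{a_j}O_j\cdots E_{a_1}O_1\ket s\|^2$. Conditionally on the past, the next letter is distributed as the diagonal of some $\Phi^c(\rho)$. By (\ref{eq:kkt}), the increments of $Y_j$ have conditional mean at most $h$, and they lie in $[0,L]$. The Azuma--Hoeffding inequality \cite{hoeffding} gives $\mathrm{Prob}(Y_j>hj+y)\le e^{-2y^2/(jL^2)}$ for $y\ge0$. Therefore, for every experiment,
\beq\label{eq:tail}
\Big(\sum_{a:\,Y_j(a)>hj+y}\langle s_a|s_a\rangle\Big)^{1/2}\le e^{-y^2/(jL^2)}+O(j/N).
\eeq

(i) It suffices to take $t=\lfloor t_*-c\sqrt{\ln N}\rfloor$. We remove atypical words at a sequence of checkpoints. Let $t_n=t-n\lceil\sqrt t\,\rceil$, for those $n\ge0$ with $t_n>0$. Fix $\lambda>0$, and say that a word \emph{passes} at $t_n$ if $Y_{t_n}\le ht+\lambda\sqrt t$. Since $Y_j$ increases with $j$, it then passes at all earlier checkpoints.

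Let $\mathcal A_n$ be the set of words of length $t_n$ that pass at $t_{n+1}$; at the earliest checkpoint it contains all words. These sets depend neither on $k$ nor on the experiment, and
\beq
|\mathcal A_n|\le\kappa^{\lceil\sqrt t\,\rceil}e^{ht+\lambda\sqrt t}\le N^\nu e^{-\sqrt{\ln N}}
\eeq
once $c$ is large enough in terms of $\lambda$. By Proposition~\ref{prop:gram}, outside a fraction $1/N$ of $I$ all their Gram matrices satisfy $\|G-1\|=o(1)$.

At time $t_n$, delete from the state the words of $\mathcal A_n$ that do not pass. The deleted vector has squared norm at most $\|G\|\sum\langle s_a|s_a\rangle$, the sum running over those words. The later evolution preserves this norm. By (\ref{eq:tail}) with $y=\lambda\sqrt t+hn\lceil\sqrt t\,\rceil$, all deletions together change $\ket{\Psi(t)}$ in norm by at most
\beq
2\sum_{n\ge0}e^{-(\lambda+hn)^2/L^2}+o(1)\le Ce^{-\lambda^2/L^2}+o(1).
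\eeq
The same bound holds for the ideal state.

Let $S$ be the matrix whose columns are the surviving $\ket{s_a}$, and let $G$ be the Gram matrix of the surviving $\ket{e_a}$. The two truncated states reduce to $SG^{\mathsf T}S^\dagger$ and $SS^\dagger$. These differ in trace norm by at most $\|G-1\|\,\Tr SS^\dagger=o(1)$. Hence $\Delta(t)\le C'e^{-\lambda^2/L^2}+o(1)$, and it remains to take $\lambda$ large.

(ii) Before each kick, swap into the system one half of a fresh purification of $\rho_*$. The environment and its purifier have joint dimension at most $N^\nu$, so the support projector $\Pi$ of $\rho_t$ has rank at most $N^\nu$. The nonzero eigenvalues of $\rho_t^\Phi$ are $e^{-Y_t(a)}$. For every $y>0$ we thus have
\beq\label{eq:converse}
1-\Delta(t)\le\Tr\Pi\rho_t^\Phi\le\mathrm{Prob}(Y_t<\nu\ln N+y)+e^{-y},
\eeq
where the letters are now independent with law $\omega_a$, so that $Y_t$ has mean $ht$. Take $t=\lceil t_*+c\sqrt{\ln N}\,\rceil$ and $y=\frac12hc\sqrt{\ln N}$. Hoeffding's inequality bounds the right side by $\exp[-h^3c^2/(2\nu L^2)]+o(1)$, which is below $\alpha$ for large $c$.
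\end{pf}

The potential and the length of $I$ enter the proofs only through Appendix~\ref{app:average}, where Theorem~\ref{th:deformed} is obtained.

The order $\sqrt{\ln N}$ in part (i) is optimal unless all $\omega_a$ are equal. Indeed, take $y=(\ln N)^{1/4}$ in (\ref{eq:converse}). The central limit theorem then shows that, for every fixed $c$, the distance at time $\lfloor t_*-c\sqrt{\ln N}\rfloor$ stays bounded away from zero for all $N$-level environments.

The time $t_*$ does not involve the Lyapunov exponent, in contrast with the Ehrenfest time $\ln N/\ln(K/2)$. For model (\ref{eq:rbc}) at weak coupling, the non-leading eigenvalues of $\Phi^c(\rho)$ sum to $\frac12\epsilon^2\mathrm{Var}_\rho(\sigma_z^{(1)}+\sigma_z^{(2)})+O(\epsilon^4)$. The largest variance is 4, so
\beq
t_*\sim\frac{\nu\ln N}{2\epsilon^2\ln(1/\epsilon^2)}\qquad(\epsilon\to0).
\eeq

\section{Conclusions}\label{sec:concl}

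For most strong kicks, a single rotator is equivalent to an infinite memoryless bath for as long as its dimension allows. No encoding is needed: the same uncoupled map $DF$ serves for every coupling $R$, and only the small exceptional set of $k$ depends on $R$. Memory appears abruptly at $t_*=\nu\ln N/h$, but until at least $N^{1/100}$ kicks it is visible only to experiments adapted to the kick strength.

It remains open how slowly $K$ may grow with $N$. Some growth is to be expected, because at fixed $K$ the classical correlation $J_2(K)/2$ between kicks two steps apart persists \cite{rbc}.

\appendix

\section{Path sums}\label{app:paths}

Write $Z=e^{i\hat\theta}$ and $z_x=e^{-ikv(\theta_x)}$. For even $N$, the quadratic Gauss sum gives $\bra xF\ket y=e^{-i\pi/4}N^{-1/2}e^{i\pi(x-y)^2/N}$. It follows that
\beq\label{eq:shift}
\bra yF^\dagger Z^mF\ket x=\bra xFZ^mF^\dagger\ket y=e^{i\pi(x^2-y^2)/N}\,\delta_{x-y,m}.
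\eeq

For two words $a,a'$, expand $\overline{\tilde\varphi_{a'_j}}\,\tilde\varphi_{a_j}=\sum_{m\in\mathbb Z_N}g_j(m)Z^m$, so that $g_j(0)=\delta_{a_ja'_j}$. In $\langle e_{a'}|e_a\rangle$ the factors of the last kick meet in this product. In its $m=0$ term the last $DF$ cancels against its adjoint, and the step can be repeated. For a pure initial state this yields
\beq\label{eq:trim1}
\langle e_{a'}|e_a\rangle-\delta_{aa'}=\sum_{j=1}^t\ \prod_{i>j}\delta_{a_ia'_i}\sum_{m\ne0}g_j(m)X_m,\qquad
X_m=\bra\chi B'^\dagger F^\dagger Z^mFB\ket\chi .
\eeq
Here $B=\tilde\varphi_{a_{j-1}}DF\cdots F\tilde\varphi_{a_1}D$ contains $\ell=j-1$ kicks, and $B'$ is the same product for $a'$. For $\ell=0$, $X_m$ stands for $\bra\chi Z^m\ket\chi$, which is at most $\ln N/\sqrt N$ in modulus.

For the maximally mixed state, cyclicity of the trace allows the same step at the first kick. Since $\Tr Z^m=0$ for $m\neq0$,
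\beq\label{eq:trim2}
\begin{gathered}
\langle e_{a'}|e_a\rangle-\delta_{aa'}=\sum_{j'<j}\ \prod_{i\notin[j',j]}\delta_{a_ia'_i}\sum_{m,m'\ne0}g_j(m)g_{j'}(m')X_{mm'},\\
X_{mm'}=N^{-1}\Tr\big(FZ^{m'}F^\dagger B'^\dagger F^\dagger Z^mFB\big).
\end{gathered}
\eeq
Now $B$ contains the $\ell=j-j'-1$ kicks strictly between $j'$ and $j$. For $\ell=0$, $X_{mm'}$ stands for $N^{-1}\Tr(Z^{m'}F^\dagger Z^mF)$, which vanishes by (\ref{eq:shift}).

For $\ell\ge1$, inserting angle eigenstates puts both quantities in the form
\beq\label{eq:path}
X=N^{-\ell}{\sum_{x,y\in\mathbb Z_N^\ell}}^{\!\!\prime}\ e^{2\pi i[q(x)-q(y)]/N}\,\zeta(x_1)\overline{\zeta(y_1)}\,W(x,y)\prod_{j=1}^\ell z_{x_j}\bar z_{y_j},
\qquad q(x)=\sum_{j=1}^\ell x_j^2-\sum_{j=1}^{\ell-1}x_jx_{j+1}.
\eeq
The weight $W$ is the product of the functions $\tilde\varphi$ along the path $x$ and of their conjugates along $y$. The prime denotes constraints, which we call \emph{links}. There are two types of sum.
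\begin{itemize}
\item Type 1 has the link $x_\ell-y_\ell=m\ne0$, and $\zeta(x)=\sqrt Ne^{-i\pi x^2/N}\langle x|\chi\rangle$, so that $|\zeta|\le\ln N$.
\item Type 2 has $\ell\ge2$, the links $x_\ell-y_\ell=m\neq0$ and $x_1-y_1=m'\ne0$, and $\zeta=1$.
\end{itemize}
The $\ell=1$ term of (\ref{eq:trim2}) is $\delta_{mm'}$ times a sum of type 1 with $\zeta=1$. Complex conjugation preserves the type: it exchanges $x$ and $y$ and reverses the signs of $m,m'$.

We shall also use more general weights. By smoothness, there are numbers $A_m\ge0$ that bound the norms of the $m$-th discrete Fourier coefficients of $R$, $R^\dagger$, $\tilde\varphi_a$ and $\overline{\tilde\varphi_a}$, with $\sum_mA_m\le A$ for a constant $A\ge1$ independent of $N$. A weight is \emph{admissible} if, for every subset $J$ of its variables and all values of the others, its Fourier coefficients in the variables $J$ are bounded by $\prod_{u\in J}A_{m_u}$. For empty $J$ this means $|W|\le1$. Products of admissible weights in disjoint variables are admissible, and so is $\tilde\varphi_a/A$.

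\section{Average over the kick strength}\label{app:average}

Treating the phases of a kicked rotator as random is a traditional approximation \cite{fgp}. Here we justify it by a quantitative form of Kronecker--Weyl equidistribution.

For both potentials, $z_{-x}=z_x$, $z_{x+N/2}=\bar z_x$ and $z_{N/4}=1$. All phases are thus determined by those with $0\le x<N/4$. Let $\mathbb E$ be the average in which these $N/4$ phases are independent and uniform.

A monomial with $V$ factors $z_x^{\pm1}$ equals $e^{-ik\Omega}$, where $\Omega=\sum_{0\le x<N/4}n_xv(\theta_x)$ and $\sum|n_x|\le V$. If all $n_x$ vanish, both its $\mathbb E$-average and its average over $I$ equal 1. Otherwise the first is 0, and the second has modulus at most $2/(|I||\Omega|)$. Let $\Omega_V$ be the least $|\Omega|$ over such nonzero vectors $(n_x)$.

The moments used below are sums of at most $N^{2p}$ products of $p$ path sums, with $V=2\ell p$ and total weight bounded by $A^V$. For large $N$, the moduli of their coefficients add up to at most $N^{2V}$. The two averages therefore differ by at most $N^{-p}$, provided that
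\beq\label{eq:transfer}
|I|\,\Omega_V\ge2N^{3V}.
\eeq

\emph{The cosine potential.} Since $N$ is a power of two, the numbers $e^{i\theta_x}$ with $-N/4\le x<N/4$ are linearly independent over $\mathbb Q$. So are the $c_x=\cos\theta_x$ with $0\le x<N/4$. Hence $2\Omega$ is a nonzero algebraic integer of degree at most $N/4$, whose conjugates have modulus at most $2V$. Its norm has modulus at least 1, so $2|\Omega|\ge(2V)^{1-N/4}$. For $V\le N/8$ this gives $\Omega_V\ge N^{-N/4}$, and (\ref{eq:transfer}) holds when $|I|\ge N^N$.

\begin{pf}[Proof of Theorem~\ref{th:deformed}]
The proof of Proposition~\ref{prop:gram} uses only $V=O(\ln^2N)$. It is enough to verify (\ref{eq:transfer}) for $V=\lceil(\ln N)^{2.4}\rceil$.

Fix a nonzero $(n_x)$, and let $P(b)=\Omega\prod_{x:\,n_x\ne0}(1-bc_x^2)$. This is a polynomial of degree less than $V$, and $|P|\le|\Omega|$ on $(0,1/2)$. We have $c_x\ge1/N$ and, for $x\ne y$, $|c_x^2-c_y^2|=|\sin(\theta_x+\theta_y)\sin(\theta_x-\theta_y)|\ge N^{-2}$. Choose $x$ with $n_x\neq0$. At $b_*=c_x^{-2}\le N^2$ only one term of $P$ survives, and $|P(b_*)|\ge N^{-2V}$.

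Suppose that $|P|<N^{-2V^2}$ on a subset of $(0,1/2)$ of measure $\mu>0$. This set contains $V$ points at mutual distances at least $\mu/V$. Lagrange interpolation at these points gives
\beq
N^{-2V}\le|P(b_*)|\le N^{-2V^2}(VN^2/\mu)^V,\qquad\text{so}\qquad\mu\le VN^{4-2V}.
\eeq
There are at most $N^V$ vectors $(n_x)$. Thus, for large $N$, $\Omega_V\ge N^{-2V^2}$ outside a set of $b$ of measure $1/N$. These measures are summable over powers of two. By the Borel--Cantelli lemma, for almost every $b$ the bound holds for all large $N$. Since $2N^{2V^2+3V}\le\exp[(\ln N)^6]$ for large $N$, condition (\ref{eq:transfer}) follows.
\end{pf}

\section{Moments of the path sums}\label{app:diagrams}

We expand $\mathbb E\,X_1\cdots X_p$ for $p$ sums (\ref{eq:path}), called \emph{copies}, of the same length $\ell$ and the same type $\nu$. Moment expansions for products of Hadamard and random diagonal matrices are known for products of fixed length \cite{anderson}. Here both $\ell$ and $p$ must grow with $N$.

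\subsection{Diagrams}

The $V=2\ell p$ summation variables are called \emph{slots}. A slot $u$ has a value $x_u$ and a sign $\sigma_u$, which is $+1$ on an $x$ path and $-1$ on a $y$ path. Join consecutive slots of each path by an edge. In each copy add an initial edge between $x_1$ and $y_1$, and a final edge between $x_\ell$ and $y_\ell$. The slots now form $p$ cycles. The endpoints of the $2p$ added edges are the \emph{end slots}; there are at most $4p$ of them.

The moment--cumulant formula writes $\mathbb E\prod_uz_{x_u}^{\sigma_u}$ as a sum, over partitions of the slots into blocks, of products of joint cumulants. The cumulant of a block of size $j$ has modulus at most the number of ordered partitions of the block, hence at most $j^j$. By independence, it vanishes unless all values in the block lie in one orbit of the group
\beq
\Gamma=\{x\mapsto\pm x,\ \ x\mapsto\pm x+N/2\}.
\eeq
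Let $x$ be the value of the first slot of the block, which we call the \emph{block variable}. Write the other values as $\gamma_ux$, sum over the $\gamma_u\in\Gamma$, and divide by $|\mathrm{Stab}(x)|^{j-1}$. For fixed $(\gamma_u)$, the resulting function of $x$ is constant outside the four multiples of $N/4$. Split it into this constant, extended to all $x$, and four corrections supported at single points. The block is called \emph{free} in the first case and \emph{pinned} in the others. The moduli of the coefficients of all these choices add up to at most $4^{j-1}\cdot9j^j\le(9j)^j$.

The coefficient of a free block is a cumulant of powers $z^{\pm1}$ of one uniform phase. It vanishes unless the exponents add up to zero, and we discard vanishing terms. Free blocks therefore have even size. A free pair $\{u,u^*\}$ has coefficient 1 and a parity $\eta=\pm1$, with
\beq\label{eq:pair}
x_{u^*}=\eta x_u\quad\text{if }\sigma_{u^*}=-\sigma_u,\qquad
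x_{u^*}=\eta x_u+N/2\quad\text{if }\sigma_{u^*}=\sigma_u .
\eeq

A \emph{diagram} is a partition together with these choices. Its \emph{value} is the product of the $p$ sums (\ref{eq:path}), with the factors $z$ removed and the slots constrained as the diagram prescribes. Then $\mathbb E\,X_1\cdots X_p$ is the sum over diagrams of coefficient times value.

A block is \emph{regular} if it is a free pair with no end slot. All other blocks, and their slots, are \emph{irregular}. An edge $\{u,w\}$ is \emph{good} if $u$ and $w$ lie in regular blocks $\{u,u^*\}$ and $\{w,w^*\}$ of equal parity, $\sigma_{u^*}=-\sigma_u$, and $\{u^*,w^*\}$ is an edge. That edge is then good too, and we call it the \emph{partner} of $\{u,w\}$. Let $\beta$ be the number of edges that are \emph{bad}, that is, not good.

\begin{lemma}\label{lem:count}
The moduli of the coefficients of all diagrams with $\beta$ bad edges add up to at most $(50V)^\beta$.
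\end{lemma}

\begin{pf}
The bad edges can be chosen in at most $V^\beta/\beta!$ ways. Every cycle contains one, so they cut the cycles into $\beta$ segments. The map $u\mapsto u^*$ sends each segment with more than one slot onto another segment, with constant parity. For two given segments there are at most four ways to do so, each with coefficient 1. All remaining blocks are unions of one-slot segments.

The total for a given set of bad edges is thus at most the sum, over partitions of the $\beta$ segments, of $\prod(9j)^j\le(9e)^\beta\prod j!$, where $j$ runs over the sizes of the parts. The sum of $\prod j!$ counts partitions into ordered lists and is at most $2^\beta\beta!$. Finally, $18e<50$.
\end{pf}

\subsection{Gauss sums}

Put $\xi=(8A^4/N)^{1/40}$, and take $N$ so large that $\xi\le1/4$. Write $y_+=\max(y,0)$.

\begin{lemma}\label{lem:gauss}
If the weights are admissible, the value of a diagram has modulus at most
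\beq
(\ln N)^{2p}\,N^{-\nu p/2}\,\xi^{(\beta-14p)_+}.
\eeq
If they are only bounded by 1, the same holds without the last factor.
\end{lemma}

\begin{pf}
The factors $\zeta$ depend only on irregular slots and contribute at most $(\ln N)^{2p}$. Group the irregular blocks into clusters connected by links. Consider a cluster with $j$ slots, $f$ end slots and $l$ links, so that $2l\le f$. Assign to it the factor $N^{-(j-l)/2}$, and assign $N^{-1}$ to each regular block. Since there are $\nu p$ links, what remains of the prefactor $N^{-\ell p}$ is $N^{-\nu p/2}$.

\emph{Irregular blocks.} We claim that the factor of a cluster, times its number of allowed configurations, is at most $N^{-(j-2f)_+/4}$. One block variable determines the whole cluster, so there are at most $N$ configurations.

If $f=0$, the cluster is one block, either pinned or free with $j\ge4$. The product is $N^{-j/2}$ or $N^{1-j/2}$, and the claim holds. If $f\ge1$ and $j-l\ge2$, the product is at most $N^{-(j-l-2)/2}$, and the claim follows from $l+2\le2f$. If $f\geq1$ and $j-l=1$, the cluster is one slot or the two slots of a link, and $j\le2f$. It then contains a pinned block, or is a free pair of opposite signs. In the latter case the link reads $(1-\eta)x=\pm m$ with $m\ne0$, which has at most two solutions. The product is at most $2N^{-1/2}\le1$, and the claim holds again.

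If $V_1$ is the number of irregular slots, the clusters together contribute at most
\beq\label{eq:irr}
N^{-(V_1-8p)_+/4}\le\xi^{2(V_1-8p)_+}.
\eeq
Bounding the regular sums trivially proves the second assertion of the lemma.

\emph{Regular blocks.} Fix the irregular variables. By (\ref{eq:pair}), the phase is $\exp[2\pi i(\frac12\mathbf x^{\mathsf T}H\mathbf x+\mathbf b\cdot\mathbf x)/N]$ up to a constant. Here $\mathbf x$ lists the regular block variables, $\mathbf b$ is an integer vector, and $H$ is an integer symmetric matrix with even diagonal. A regular block meets at most four edges, so each row of $H$ has at most five nonzero entries, with moduli adding up to at most 8.

Let $r$ be the rank of $H$ over $\mathbb Q$. Being symmetric, $H$ has a nonsingular principal submatrix $H_J$ of size $r$, and $|\det H_J|\le8^r$. Fix the variables outside $J$, and expand the weight in Fourier series in the $2r$ slots of $J$. The moduli of the coefficients add up to at most $A^{2r}$. Each term is a Gauss sum over $\mathbb Z_N^r$. Expanding its squared modulus and using orthogonality of characters bounds that square by
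\beq
N^r\,\#\{\mathbf y\in\mathbb Z_N^r:H_J\mathbf y\equiv0\}\le N^r|\det H_J|\le(8N)^r .
\eeq
The regular blocks thus contribute at most $(8A^4/N)^{r/2}=\xi^{20r}$.

\emph{Counting bad edges.} Call a regular block active if its row of $H$ is nonzero. Every nonzero row has a nonzero entry in one of $r$ spanning columns, so at most $5r$ blocks are active.

The diagonal entry of a block is $2(\sigma_u+\sigma_{u^*})$, changed by $\pm2$ if $u$ and $u^*$ are adjacent. It is nonzero when the two signs agree, so inactive blocks have opposite signs. Let an edge $\{u,w\}$ join slots of inactive blocks. Edges between regular slots join equal signs. The two blocks are therefore distinct, and the only other possible edge between them is $\{u^*,w^*\}$. Their entry of $H$ vanishes only if this edge exists and the parities agree. Hence $\{u,w\}$ is good.

Every bad edge thus meets an irregular slot or an active block. The $2p$ added edges have two irregular endpoints, so
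\beq
\beta\le2V_1-2p+20r\le14p+2(V_1-8p)_++20r .
\eeq
Together with (\ref{eq:irr}) and the factor $\xi^{20r}$, this proves the lemma.
\end{pf}

Let $X$ be a sum of type 1 with admissible weight, let $p$ be even, and suppose $50V\xi\le1/2$. Summing Lemmas~\ref{lem:count} and \ref{lem:gauss} over $\beta$ gives
\beq\label{eq:moment}
\mathbb E|X|^p\le3\big[(\ln N)^2(50V)^{14}N^{-1/2}\big]^p .
\eeq

\subsection{Proof of Theorem~\ref{th:fixed}}

Let the initial state be flat. Insert (\ref{eq:trim1}) into $\Tr\Pi\rho_t=\sum_{a,a'}\bra{s_{a'}}\Pi\ket{s_a}\langle e_{a'}|e_a\rangle$. The term $\delta_{aa'}$ gives $\Tr\Pi\rho_t^\Phi+O(t/N)$.

In the $j$-th remaining term, the sum over the letters after $j$ turns $\Pi$ into an operator $0\le\Pi_j\le1$. The sum over the $j$-th letters gives the $m$-th Fourier coefficient $Q_{jm}$ of $R^\dagger\Pi_jR$, and $\sum_m\|Q_{jm}\|\le A^2$. For $j\ge2$, the sum over the earlier letters gives a path sum of type 1 with weight
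\beq
W(x,y)=\bra{s(y)}Q_{jm}\ket{s(x)},\qquad
\ket{s(x)}=O_jR(\theta_{x_{j-1}})O_{j-1}\cdots R(\theta_{x_1})O_1\ket s .
\eeq
This is $\|Q_{jm}\|$ times an admissible weight. The term $j=1$ is at most $A^2\ln N/\sqrt N$ by (\ref{eq:flat}).

Take $p=2\lceil N^{1/100}\rceil$. Then $V=O(N^{1/50})$, so both (\ref{eq:moment}) and (\ref{eq:transfer}) apply. By Minkowski's inequality, the norm of $\Tr\Pi(\rho_t-\rho_t^\Phi)$ in $L^p(I,dk/|I|)$ is
\beq
O\big(t\,(\ln N)^2N^{14/50-1/2}\big)=O\big((\ln N)^2N^{-0.21}\big).
\eeq
The same bound holds for the maximally mixed state, which is an average of flat states. For large $N$ it is below $N^{-1/5}/e$. Markov's inequality then bounds the exceptional fraction by $e^{-p}$. \hfill$\Box$

\section{Overlaps of the rotator states}\label{app:gram}

Lemma~\ref{lem:gauss} gives the correct size of a single overlap. For the operator norm we need a second bound, which improves as more copies become correlated. Connect two copies if they contain partner good edges, and call the resulting connected sets of copies \emph{classes}. Write the number of classes as $p-n$.

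We use the following case of a theorem of Mingo and Speicher \cite{mingo}. Let each edge of a finite graph, with loops and multiple edges allowed, carry an $N\times N$ matrix of operator norm at most 1. Assign an index to each vertex, multiply the corresponding matrix entries, and sum over the indices. If the graph has no bridge, the modulus of the sum is at most $N$ raised to the number of connected components.

\begin{lemma}\label{lem:cycles}
If the weights are products of one-slot functions bounded by 1, the value of a diagram of type $\nu$ has modulus at most $N^{1-\nu n}$.
\end{lemma}

\begin{pf}
Return to the operator forms (\ref{eq:trim1}) and (\ref{eq:trim2}), and take the blocks as vertices. Weights and pinning conditions are loops carrying diagonal contractions. Path edges and links carry unitary matrices, composed with the permutations $\gamma_u$. For $\nu=2$ the value is $N^{-p}$ times this graph sum. For $\nu=1$ there is no prefactor, and each initial edge carries $\langle x|\chi\rangle\langle\chi|y\rangle$. Since $\ket\chi$ is a column of a unitary matrix, we can route all initial edges through one additional pinned vertex, with unitary matrices on both halves.

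The matrix entries of two partner edges multiply to $\bra xF\ket{x'}\,\overline{\bra{\eta x}F\ket{\eta x'}}=1/N$. Let there be $g$ such pairs. Delete them and extract the factor $N^{-g}$. All degrees remain even, so the remaining graph has no bridge. It suffices to count its components.

On the $p$ cycles of slots, replace each pair of partners $\{u,w\},\{u^*,w^*\}$ by $\{u,u^*\},\{w,w^*\}$. Such a switch merges two cycles if the partners lie on different ones. Otherwise it adds at most one cycle. Perform first the $n$ switches of a spanning forest of the classes, which leave $p-n$ cycles. After the other $g-n$ switches there are at most $p+g-2n$ cycles. The new edges lie inside blocks, so each cycle lies within one component of the remaining graph, and every component contains a cycle.

For $\nu=2$ the value is therefore at most $N^{-p-g}N^{p+g-2n}=N^{-2n}$. For $\nu=1$, each of the $p-n$ classes has a cycle containing an initial edge, and all these cycles meet at the additional vertex. There are then at most $g-n+1$ components, and the value is at most $N^{1-n}$.
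\end{pf}

\begin{lemma}\label{lem:norm}
Let $\ell\le2\ln N/h$ and $p=2\lceil\ln N\rceil$. Let $X(a,a')$ be the path sum of type $\nu$, with fixed links, whose weight is $\prod_j\tilde\varphi_{a_j}(\theta_{x_j})\overline{\tilde\varphi_{a'_j}(\theta_{y_j})}$. Regard it as a matrix indexed by a set of at most $M$ words, $1\le M\le N^\nu$. For large $N$, the $L^p(I,dk/|I|)$ norm of $\|X\|$ is at most $(\ln N)^C\sqrt{M/N^\nu}$.
\end{lemma}

\begin{pf}
We bound $\|X\|^p$ by $\Tr(XX^\dagger)^{p/2}$. This is a sum over words $a^1,\dots,a^p$ of products of $p$ copies. Copy $i$ carries $a^i$ on its $x$ path and $a^{i+1}$ on its $y$ path, with $a^{p+1}=a^1$. Here $V=O(p\ln N)$. Expand the $\mathbb E$-average in diagrams.

\emph{Many bad edges.} The total weight is $A^V$ times an admissible one, and $M^pA^V(\ln N)^{2p}\le N^{C_0p}$ for a constant $C_0$. For large $N$ we have $50V\le\xi^{-1/2}$. By Lemmas~\ref{lem:count} and \ref{lem:gauss}, the diagrams with $\beta>C_1p$ contribute at most $2N^{C_0p}\xi^{(C_1/2-14)p}$. Fix the constant $C_1$ so that this is at most $N^{-p}$.

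\emph{Few bad edges.} Let $\beta\le C_1p$. Call a slot \emph{inner} if both its edges are good. At most $2\beta$ slots are not inner, and inner slots are paired with inner slots. The variable of an inner block drops out of the phase, because its two quadratic terms cancel and so do the partner edges. The $\tilde\varphi_a$ are even and orthonormal on the grid. The sum over this variable is thus $N$ if the two slots carry the same letter, and 0 otherwise.

When all these letters agree, we may replace the weights of the inner slots by 1. Lemmas~\ref{lem:gauss} and \ref{lem:cycles} then bound the value by
\beq\label{eq:min}
A^{2\beta}(\ln N)^{2p}\min\big(N^{-\nu p/2},\,N^{1-\nu n}\big).
\eeq

We claim that at most $\kappa^{2\beta}M^{n+1}$ tuples $(a^1,\dots,a^p)$ have agreeing letters. Form a graph whose vertices are the classes, in which the word $a^i$ is an edge between the classes of copies $i-1$ and $i$. This graph is connected. Choose a rooted spanning tree, which has $p-n-1$ edges. Fix the $n+1$ words outside the tree, and the letters at all slots that are not inner.

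Consider a non-root class all of whose words are known except the one leading to its parent. That word occupies exactly one path in the class, and all slots of this path have the same sign. Each of its inner slots is paired with a slot of the opposite sign in the same class, which therefore belongs to a known word. So the remaining word is determined. Proceeding from the leaves to the root proves the claim.

Since $M\le N^\nu$, treating $n\le p/2$ and $n\ge p/2$ separately gives
\beq
M^n\min\big(N^{-\nu p/2},N^{-\nu n}\big)\le(M/N^\nu)^{p/2}.
\eeq
Combining this with (\ref{eq:min}) and Lemma~\ref{lem:count}, we obtain
\beq
\mathbb E\,\Tr(XX^\dagger)^{p/2}\le2NM(\ln N)^{2p}\,(50V\kappa^2A^2)^{C_1p}\,(M/N^\nu)^{p/2}+N^{-p}.
\eeq
By Appendix~\ref{app:average}, the average over $I$ exceeds this by at most $N^{-p}$. Take the $p$-th root, and use $(NM)^{1/p}=O(1)$, $V=O(\ln^2N)$ and $N^{-1}\le\sqrt{M/N^\nu}$.
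\end{pf}

\begin{pf}[Proof of Proposition~\ref{prop:gram}]
Equations (\ref{eq:trim1}) and (\ref{eq:trim2}) write $G-1$ as a sum of at most $t^2$ matrices, indexed by $j$ or by $(j',j)$. Split each one according to the Fourier indices and to the letters of $a$ and $a'$ at these positions. There are at most $\kappa^4$ choices of letters.

Because of the Kronecker symbols, each piece is block diagonal in the outer letters. Up to the common factor $g_j(m)$ or $g_j(m)g_{j'}(m')$ and a transposition, all its blocks are submatrices of a single matrix $X$. That matrix is indexed by the subwords of $\mathcal A$ at the remaining $\ell$ positions, of which there are at most $M$.

Lemma~\ref{lem:norm} bounds this matrix by $(\ln N)^C\sqrt{M/N^\nu}$ in $L^p$, with two exceptions. The term $\ell=0$ is at most $\ln N/\sqrt N$ for a flat state and vanishes for the mixed state. The term $\ell=1$ for the mixed state is of type 1 with at most $\kappa$ words, so the lemma gives $(\ln N)^C\sqrt{\kappa/N}$.

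Since $\sum_m|g_j(m)|\le A^2$, Minkowski's inequality bounds the $L^p$ norm of $\|G-1\|$ by $(\ln N)^{C'}(\sqrt{M/N^\nu}+N^{-1/2})$. By Markov's inequality, $\|G-1\|$ exceeds $e$ times this bound on a fraction of $I$ of at most $e^{-p}\le N^{-2}$.
\end{pf}

\begin{thebibliography}{99}
\bibitem{rbc} D. Rossini, G. Benenti, and G. Casati, \emph{Conservative chaotic map as a model of quantum many-body environment}, Phys. Rev. E \textbf{74}, 036209 (2006), arXiv:quant-ph/0606074.
\bibitem{bandyo} J. N. Bandyopadhyay, \emph{Quantum chaotic system as a model of decohering environment}, arXiv:0806.4517.
\bibitem{toscano} G. B. Lemos and F. Toscano, \emph{Decoherence, entanglement decay, and equilibration produced by chaotic environments}, arXiv:1108.4024.
\bibitem{lemos} G. B. Lemos and G. Benenti, \emph{The role of chaos in quantum communication through a dynamical dephasing channel}, arXiv:1003.2087.
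\bibitem{lerose} A. Lerose, M. Sonner, and D. A. Abanin, \emph{Influence matrix approach to many-body Floquet dynamics}, arXiv:2009.10105.
\bibitem{fmp} P. Figueroa-Romero, K. Modi, and F. A. Pollock, \emph{Almost Markovian processes from closed dynamics}, Quantum \textbf{3}, 136 (2019), arXiv:1802.10344.
\bibitem{douglas} S. Douglas, \emph{Bath dimension and initial entropy for closed repeated use of a quantum channel}, arXiv:2609.18267.
\bibitem{boes} P. Boes, H. Wilming, R. Gallego, and J. Eisert, Phys. Rev. X \textbf{8}, 041016 (2018).
\bibitem{cdp} G. Chiribella, G. M. D'Ariano, and P. Perinotti, Phys. Rev. Lett. \textbf{101}, 180501 (2008).
\bibitem{schumacher96} B. Schumacher, Phys. Rev. A \textbf{54}, 2614 (1996).
\bibitem{schumacher95} B. Schumacher, Phys. Rev. A \textbf{51}, 2738 (1995).
\bibitem{hoeffding} W. Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963); K. Azuma, T\^ohoku Math. J. \textbf{19}, 357 (1967).
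\bibitem{fgp} S. Fishman, D. R. Grempel, and R. E. Prange, Phys. Rev. Lett. \textbf{49}, 509 (1982).
\bibitem{anderson} G. W. Anderson and B. Farrell, \emph{Asymptotically liberating sequences of random unitary matrices}, Adv. Math. \textbf{255}, 381 (2014), arXiv:1302.5688.
\bibitem{mingo} J. A. Mingo and R. Speicher, \emph{Sharp bounds for sums associated to graphs of matrices}, J. Funct. Anal. \textbf{262}, 2272 (2012).
\end{thebibliography}
\end{document}
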